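\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\title{On plurisubharmonic exhaustion functions of pseudoconvex H\"older domains in $\mathbb{C}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract}:
We give a short proof of Yu's two-sided estimate for a plurisubharmonic exhaustion function of a bounded pseudoconvex H\"older domain, and hence of the positivity of the log-hyperconvexity index. The exhaustion is a maximum of finitely many explicit functions, which measure the thickness of ellipses contained in the domain.

\section{Introduction}
A bounded domain $\Omega\subset\mathbb{C}^n$ is hyperconvex if it carries a negative plurisubharmonic (psh) function tending to $0$ at the boundary. For pseudoconvex $\Omega$, such a function was found by Diederich and Forn\ae ss [6] when $\partial\Omega$ is $C^2$, by Kerzman and Rosay [10] when it is $C^1$, and by Demailly [5] when it is Lipschitz. In the last case Harrington [7] obtained one comparable to $-d^{\alpha}$, where $d$ denotes the Euclidean distance to $\partial\Omega$. Chen [2] settled the H\"older case with a local logarithmic rate, and Chen and Xiong [3] derived a weaker global rate. Logarithmic rates are measured by the following invariant of Chen and Zheng [4], an analogue of the hyperconvexity index of [1].

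\begin{definition}
The log-hyperconvexity index $\alpha_l(\Omega)$ is the supremum of those $\alpha\geq0$ for which some negative continuous psh function $\phi$ on $\Omega$ satisfies $-\phi\leq C(-\log d)^{-\alpha}$ near $\partial\Omega$.
\end{definition}

Answering a question of Chen, Yu [13] proved that this index is positive for pseudoconvex H\"older domains. The purpose of this note is to give a simpler proof of Yu's full result.

\begin{theorem}[Yu]
Suppose that $\Omega\subset\mathbb{C}^n$ is a bounded pseudoconvex domain with H\"older boundary. For every sufficiently small $\tau>0$ there are a negative continuous psh function $w$ on $\Omega$ and constants $M_1,M_2>0$ such that, near $\partial\Omega$,
\begin{equation}\label{main}
-\frac{M_1}{(-\log d)^{\tau}\log(-\log d)}\leq w\leq-\frac{M_2}{(-\log d)^{\tau}\log(-\log d)}.
\end{equation}
In particular, $\alpha_l(\Omega)>0$.
\end{theorem}

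The bounds in (\ref{main}) are meaningful only where $d<1/e$. By compactness they extend, with other constants, to $\{d\leq\delta\}$ for any $\delta<1/e$.

The proof in [13] glues an infinite sequence of functions in each chart. It repeats this uniformly for a family of translated domains, patches the charts, and then glues a second infinite sequence. We need neither of the infinite constructions nor the family of domains. The local function is given by the single formula (\ref{rho}), and the charts are patched once. Pseudoconvexity is used only through the continuity principle.

The closest earlier work is the proof by Wang and Yang [12] that a continuous boundary suffices for hyperconvexity, together with its variant by Harz [8]. The idea of deforming analytic discs by the Joukowski map (below, by $\sin^2$) appears in these papers, and [12] attributes it to a manuscript produced by GPT-5.6 Sol and GPT-6 Astra. Both papers estimate an envelope by means of a Poletsky-type disc formula. The acknowledgements of [12] also report Chen's observation that the local Green function estimate proved there, combined with a recent result of Xiong, gives H\"older domains a positive hyperconvexity index. (We know that manuscript and Xiong's result only through [12].) This is a better rate than the left inequality of (\ref{main}), but it is one-sided, and a Green function can vanish to infinite order at a cusp.

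Here we apply the deformation to an explicit Hartogs-type radius, following the classical proof that $-\log d$ is psh [9, \S2.6]. No disc formula is then needed, and continuity and both bounds can be read off from the definition. For the patching we combine Richberg's maximum construction [11] with a weight and a small exponent, in the spirit of [6].

\section{Proof of Theorem 1}

That $\Omega$ has H\"older boundary means the following. Each $p\in\partial\Omega$ has a neighborhood $U$ with holomorphic coordinates $z=(z',z_n)$, centered at $p$, in which $U$ is a ball and
\[
D:=\Omega\cap U=\{z\in U: h(z)>0\},\qquad h(z)=g(z',\mathrm{Re}\,z_n)-\mathrm{Im}\,z_n,
\]
with $g$ H\"older continuous. After a dilation, $U=B(0,3)$. Put $v=(0',-i)$. There are $A>0$ and $0<\beta\leq1$ such that, for points of $U$ and real $t$,
\begin{equation}\label{h}
h(z+tv)=h(z)+t,\qquad |h(z)-h(\tilde z)|\leq A|z-\tilde z|^{\beta}.
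\end{equation}

The open set $D$ is pseudoconvex, so it obeys the \emph{continuity principle}. Let $\Delta$ be the unit disc, and let $f_t(\zeta)\in\mathbb{C}^n$ be continuous on $[0,1]\times\overline\Delta$ and holomorphic in $\zeta\in\Delta$. If $f_0(\overline\Delta)\subset D$ and $f_t(\partial\Delta)\subset D$ for all $t$, then $f_t(\overline\Delta)\subset D$ for all $t$. (The set of such $t$ is open, and it is closed by the maximum principle applied to a continuous psh exhaustion of $D$.)

\medskip
We begin with the local construction. We claim that \emph{there are a neighborhood $V$ of $p$, a constant $K>1$ and a continuous function $\rho$ on $\Omega\cap V$ such that}
\begin{equation}\label{local}
-\rho\ \text{ is psh},\qquad d^{K}\leq\rho\leq d^{1/K}.
\end{equation}
Start with $V=\{|z|<1,\ h(z)<1/4\}$, and for $z\in D\cap V$ define
\begin{equation}\label{rho}
\rho(z)=\min\{|\mathrm{Im}\,\lambda| : \lambda\in\mathbb{C},\ z+(\sin^2\lambda)v\notin D\}.
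\end{equation}
The function $\sin^2$ maps $\mathbb{R}$ onto $[0,1]$, and the strips $|\mathrm{Im}\,\lambda|<s$ onto the solid ellipses with foci $0$ and $1$. Thus $\rho(z)$ measures the largest ellipse in $D\cap(z+\mathbb{C}v)$ with foci $z$ and $z+v$.

\medskip
\emph{Bounds.} The set of $\lambda$ in (\ref{rho}) is closed and $\pi$-periodic. Since $z-h(z)v\in\partial\Omega$, it contains the point $is$, where $\sinh s=\sqrt{h(z)}$. Hence the minimum exists and
\begin{equation}\label{upper}
\rho(z)\leq\sqrt{h(z)}<1/2.
\end{equation}
Let $\lambda$ attain the minimum, and put
\[
b=z+(\sin^2\lambda)v,\qquad b_0=z+\sin^2(\mathrm{Re}\,\lambda)\,v.
\]
On the strip $|\mathrm{Im}|\leq1/2$ the derivative of $\sin^2$ has modulus at most $\cosh1<2$. So $|b-b_0|\leq2\rho(z)<1$, and since $|b_0|<2$, both points lie in $U$. As $b\notin D$, we have $h(b)\leq0$, and (\ref{h}) gives
\begin{equation}\label{lower}
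0<h(z)\leq h(b_0)\leq h(b_0)-h(b)\leq A(2\rho(z))^{\beta}.
\end{equation}

The coordinate change is bi-Lipschitz near $p$. For $z$ near $p$ we therefore have $d(z)\leq Ch(z)$, because $z-h(z)v\in\partial\Omega$. We also have $h(z)\leq Cd(z)^\beta$, because $h$ vanishes at a boundary point nearest to $z$. With (\ref{upper}) and (\ref{lower}), this yields $c\,d^{1/\beta}\leq\rho\leq C'd^{\beta/2}$ for some $c,C'>0$. The bounds in (\ref{local}) follow for any $K>2/\beta$ after shrinking $V$.

\medskip
\emph{Continuity.} If $0\leq s<\rho(z)$, then the compact set $\{z+(\sin^2\mu)v:|\mathrm{Im}\,\mu|\leq s\}$ lies in $D$, and so do its small translates. Hence $\rho>s$ near $z$.

For the other direction, let $\lambda$ and $b$ be as above. Since $\sin^2$ is an open map, there are points $\mu$ arbitrarily close to $\lambda$ with $\sin^2\mu=\sin^2\lambda-t$ and $t>0$ small. Then $h(z+(\sin^2\mu)v)=h(b)-t<0$. This expression stays negative when $z$ is moved slightly, so $\rho\leq|\mathrm{Im}\,\mu|$ near $z$. Thus $\rho$ is continuous.

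\medskip
\emph{Plurisubharmonicity.} Let $f:\overline\Delta\to D\cap V$ be a complex affine disc, and let $\eta>0$ be small. Since $\rho\circ f$ is positive and continuous, approximation by trigonometric polynomials gives a holomorphic polynomial $P$ with $\mathrm{Re}\,P(0)=0$ and
\begin{equation}\label{P}
0<\rho\circ f-\eta<\mathrm{Im}\,P<\rho\circ f\qquad\text{on }\partial\Delta.
\end{equation}
For $x\in\mathbb{R}$ consider the discs
\[
f_t(\zeta)=f(\zeta)+\sin^2\bigl(x+tP(\zeta)\bigr)\,v,\qquad 0\leq t\leq1.
\]
We have $f_0(\overline\Delta)\subset D$ because $\rho>0$, and $f_t(\partial\Delta)\subset D$ by (\ref{rho}) and (\ref{P}). The continuity principle gives $f_t(0)\in D$ for all $x$ and $t$. Since $\sin^2$ is even, this says that $f(0)+(\sin^2\mu)v\in D$ whenever $|\mathrm{Im}\,\mu|\leq\mathrm{Im}\,P(0)$. Therefore
\[
\rho(f(0))>\mathrm{Im}\,P(0)=\frac1{2\pi}\int_0^{2\pi}\mathrm{Im}\,P(e^{i\theta})\,d\theta
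>\frac1{2\pi}\int_0^{2\pi}\rho(f(e^{i\theta}))\,d\theta-\eta.
\]
Letting $\eta\to0$ shows that $-\rho$ is psh. The claim is proved.

\medskip
We now return to the coordinates of $\mathbb{C}^n$ and patch. Cover $\partial\Omega$ by finitely many balls $B_j=B(p_j,r_j)\subset\subset V_j$, where $\Omega\cap V_j$ carries a continuous function $\rho_j$ satisfying (\ref{local}). We may use the same $K$ for all $j$. Put
\[
Q(z)=R-|z|^2,\qquad q_j(z)=Q(z)+|z-p_j|^2-r_j^2,
\]
with $R$ so large that these functions are positive on $\overline\Omega$. Each $q_j$ is real affine, and $q_j<Q$ exactly on $B_j$. By compactness, every sufficiently small $\tau>0$ satisfies
\begin{equation}\label{tau}
K^{8\tau}\min_j q_j<Q
\end{equation}
on $\partial\Omega$. Fix such a $\tau$ and set
\[
F(s)=\frac{1}{(-\log s)^{\tau}\log(-\log s)}.
\]
For small $s>0$ the function $F^2$ is increasing and concave. Indeed, writing $\ell=-\log s$ and $a=2\tau/\ell+2/(\ell\log\ell)$, we have
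\[
(F^2)'=\frac{aF^2}{s}>0,\qquad (F^2)''=\frac{F^2}{s^2}\Bigl(a^2-\frac{da}{d\ell}-a\Bigr)<0,
\]
since $a\geq2\tau/\ell$, while $a^2$ and $da/d\ell$ are $O(\ell^{-2})$. Moreover, $F(s^{\kappa})/F(s)\to\kappa^{-\tau}$ as $s\to0$, for each $\kappa>0$.

Let $S=\{z\in\Omega:d(z)<\epsilon\}$, with $\epsilon$ small. Then (\ref{tau}) holds on $S$. By (\ref{local}) and the properties of $F$, on $S\cap V_j$ the function $-F(\rho_j)^2$ is psh and
\begin{equation}\label{compare}
K^{-2\tau}F(d)\leq F(\rho_j)\leq K^{2\tau}F(d).
\end{equation}
On the quadrant $x,y<0$ the function $-\sqrt{xy}$ is convex, and it is increasing in each variable. Taking $x=-q_j$ and $y=-F(\rho_j)^2$, we see that
\[
w_j=-\sqrt{q_j}\,F(\rho_j)
\]
is continuous and psh on $S\cap V_j$. Define
\begin{equation}\label{u}
u(z)=\max\{w_j(z): z\in B_j\},\qquad z\in S.
\end{equation}

Given $z\in S$, use (\ref{tau}) to choose $k$ with $K^{8\tau}q_k(z)<Q(z)$. In particular, $z\in B_k$. If $z\in\partial B_j$, then $q_j(z)=Q(z)$, and (\ref{compare}) gives, at $z$,
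\[
w_j\leq-K^{-2\tau}\sqrt{Q}\,F(d)<-K^{2\tau}\sqrt{q_k}\,F(d)\leq w_k.
\]
So such indices $j$ do not affect the maximum (\ref{u}) near $z$. Hence $u$ is locally the maximum of a fixed finite family of the $w_j$, and it is continuous and psh on $S$. By (\ref{compare}), there are $M_1,M_2>0$ with
\begin{equation}\label{final}
-M_1F(d)\leq u\leq-M_2F(d)\qquad\text{on }S.
\end{equation}

Finally, let $m=M_2F(\epsilon/2)$. Put $w=\max\{u,-m\}$ on $S$ and $w=-m$ on $\Omega\setminus S$. By (\ref{final}), $w=-m$ wherever $d\geq\epsilon/2$, so $w$ is a negative continuous psh function on $\Omega$. Near $\partial\Omega$ we have $w=u$, and there (\ref{final}) is the estimate (\ref{main}). \qed

\end{document}
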